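# Exact scaling and chaos in periodic approximations to the two-dimensional Ising spin glass with long unit cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the infinite square-lattice Ising model obtained by repeating a unit cell of $L\times H$ spins with independent, continuously distributed couplings of random sign. For any fixed even $H\ge4$ we determine rigorously the behavior of its critical points as $L\to\infty$. The highest critical temperature scales as $L^{-1/4}$, and its distribution, scaled by the median, converges to $\mathrm{erf}(0.4769\ldots x^2)$. Because of "chaos", the number of transitions in a typical sample diverges. Below any fixed fraction of the highest critical temperature there are of order $L^{1/2}$ of them, and we obtain the limit law of this number. The lowest transitions occur in pairs that form a Poisson process on the scale $L^{-1/2}$. For cells of any shape, almost every sample has a transition. The exponents for square cells remain open.

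## I. Introduction

Our picture of the two-dimensional Ising spin glass at low temperature rests largely on numerical work interpreted through scaling arguments [1]. Huse and Ko [2] introduced periodic approximations, in which one random unit cell is repeated over the plane and transitions are located by the closing of a free-fermion gap. For square cells of side 20 to 40 they found that the highest critical temperature $T_c$ has a scaling distribution, with median proportional to $L^{-1/\nu}$ and $\nu\cong2.7$. Between 10 and 20% of their samples had several transitions, and the most they saw was five.

The numerical picture has since been sharpened. The stiffness exponent is now estimated to be $-0.2793(3)$ [3]. Temperature chaos has been attributed to thermally active excitations along domain walls [4,5], and Thomas, Huse and Middleton [5] observed a growing number of sign changes of the wall free energy. Chaos under perturbation of the bonds has been proved at zero temperature [6], and specially designed lattices with several reentrant transitions have been solved [7]. For random cells on the square lattice, however, we know of no derivation of the distribution of $T_c$, and no proof that the number of transitions in a typical sample is unbounded. Here we supply both, for cells with $L$ columns and a fixed even number $H\ge4$ of rows.

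What behavior should such a cell show? A rough argument, not used in the proofs, is the following. A wall along the cell has an energy $X$ of order $L^{1/2}$, while walls across it have a constant density of states at zero energy [8]. The correlation along the cell is therefore about $e^{-\kappa LT}$. As in layered models [9], this very weak coupling suffices for order while it exceeds $e^{-|X|/T}$, so $T_c\sim L^{-1/4}$. A cross wall changes the sign of the coupling if its energy is of order $T$ and it has a second route within $T$ of the first. There are of order $LT^2$ such walls.

We prove that there are positive constants $\kappa,\lambda,\sigma$, depending on $H$ and the bond distribution, for which the following hold as $L\to\infty$. Here $G$ is a standard Gaussian variable.

**(A)** In distribution, $L^{1/4}T_c\to(\sigma|G|/\kappa)^{1/2}$. Hence, with $T_{med}$ the median of $T_c$,

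$$\Pr(T_c\le xT_{med})\to\mathrm{erf}(\alpha x^2),\qquad \alpha=\mathrm{erf}^{-1}(1/2)=0.4769\ldots \tag{1.1}$$

**(B)** Let $N(T)$ be the number of critical points below $T$. For each fixed $0<x<1$,

$$\frac{N(xT_c)}{LT_c^2}\to2\lambda x^2\ \text{ in probability},\qquad \frac{N(xT_c)}{L^{1/2}}\to\frac{2\lambda\sigma}{\kappa}x^2|G|\ \text{ in distribution}. \tag{1.2}$$

All but a vanishing fraction of these points come in close pairs, across which the coupling between cells changes sign.

**(C)** In the variable $t=L^{1/2}T$, the pairs converge to a Poisson process of intensity $2\lambda t\,dt$. In particular, the lowest critical temperature exceeds $tL^{-1/2}$ with limiting probability $e^{-\lambda t^2}$.

These statements hold for every even $H\ge4$, so one may also let $H\to\infty$ sufficiently slowly. The cells then converge locally to the two-dimensional spin glass, while $T_c=L^{-1/4+o(1)}$ and a typical sample has at least $L^{1/2-o(1)}$ transitions.

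We do not determine the exponents for square cells, for which we prove only the bound (3.1). We also omit the mirror symmetry imposed in Ref. [2] for numerical convenience.

## II. The model and the method

The $2LH$ couplings of the cell are independent, with an even density $\rho(J)\le Ce^{-c|J|}$ that is continuous except at finitely many nonzero points. This includes the Gaussian and the distribution used in Ref. [2]. We write $\beta=1/T$. The constants $C,c>0$ may depend on $H$ and $\rho$. "Typically" means with probability tending to one, and $\tilde O$ denotes a bound up to powers of $\log L$.

### Critical points

Let $Z_{ab}$, with $a,b\in\{0,1\}$, be the partition functions of one cell wrapped on a torus. For $a=1$ we reverse the bonds joining column $L$ to column 1. For $b=1$ we reverse those joining row $H$ to row 1, which we call the *seam*.

Let $S_{mn}$ be the sum of $\prod\tanh\beta J_e$ over even subgraphs of the torus with winding parities $(m,n)$. The Kac–Ward formula [10] states that the free-fermion determinant at zero wavevector is $(S_{00}-S_{10}-S_{01}-S_{11})^2$. This is a polynomial identity, valid for bonds of either sign. The determinant at wavevector $(\pi a,\pi b)$ is obtained by making the corresponding bond reversals.

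The high-temperature expansion gives $Z_{ab}\propto\sum(-1)^{am+bn}S_{mn}$. It follows that the determinant at $(\pi a,\pi b)$ vanishes exactly when $Z_{ab}$ equals the sum of the other three partition functions. Put

$$A_b=\tfrac12(Z_{0b}+Z_{1b}),\qquad B_b=\tfrac12(Z_{0b}-Z_{1b}).$$

The gap then closes at wavenumber $0$ or $\pi$ when

$$|B_b|=A_{1-b}\quad\text{for } b=0\text{ or }1. \tag{2.1}$$

Following Ref. [2], we take these gap closings as the definition of the critical points. We call a temperature *ordered* if $|B_b|>A_{1-b}$ for some $b$, and say that the coupling along the rows is ferro- or antiferromagnetic according to the sign of $B_b$. At $T=\infty$ we have $B_b=0$, so there is a critical point above every ordered temperature.

### Rigid columns

We first cut the cell into almost independent pieces. Choose $j>0$ and $0<\eta<j/(2H)$ so that $\rho$ is continuous and positive on $[j-\eta,j+\eta]$. Fix an integer $K\ge8Hj/\eta$, and divide the cell into blocks of $w=2K+3$ columns, with fewer than $w$ columns left over.

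Call a block *good* if its seam bonds have $|J|\in(j-\eta,j-\eta/2)$ and all its other internal bonds lie in $(j,j+\eta/(4H))$. Blocks are good independently, with some probability $q>0$. Call a column *uniform* if its spins are all equal.

*If the central column of a good block is not uniform, it can be made uniform, with an energy gain of at least $\eta/2$, by changing only the $2K+1$ interior columns.*

Indeed, for either $b$, a nonuniform column has vertical-bond energy at least $2j-2(j-\eta/2)=\eta$ above that of a uniform one. There are two cases.

1. All $K$ interior columns on one side of the center are nonuniform. Set every interior spin to $+$. This gains at least $(K+1)\eta$ and loses at most $8Hj$ at the two ends.
2. There is a uniform interior column on each side. Take the nearest two and replace the columns between them by copies of the left one. The vertical bonds gain at least $\eta$. If the two columns agree, the horizontal bonds lose nothing. If they disagree, each row had at least one broken bond between them and now has exactly one, so the loss is at most $\eta/2$.

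The central columns of the good blocks cut the torus into $n$ *segments*. We assign the vertical bonds of each such column to the segment on its right. Apart from the one that closes the ring, the segments are the first terms of an independent, identically distributed sequence. Their lengths have mean $\ell=w/q$ and an exponential tail, and typically $n=L/\ell+\tilde O(L^{1/2})$.

Fix $b$. A *configuration* of a segment is a spin state, up to overall reversal, in which both end columns are uniform. Let $\chi=\pm1$ be the relative orientation of the ends, and let $g$ be the energy above the segment's ground state. For complex $\beta$ define

$$z_i(\beta)=\sum e^{-\beta g},\qquad f_i(\beta)=\sum\chi e^{-\beta g},\qquad u_i=\frac{f_i(\beta)}{z_i(\mathrm{Re}\,\beta)}.$$

Let $E_b$ be the sum of the segment ground-state energies. For large $\mathrm{Re}\,\beta$, with $\delta=e^{-c\,\mathrm{Re}\,\beta}$,

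$$\left|\frac{e^{\beta E_b}B_b}{\prod z_i(\mathrm{Re}\,\beta)}-\prod u_i\right|\le\prod(|u_i|+\delta)-\prod|u_i|, \tag{2.2}$$

and for large real $\beta$,

$$1\le\frac{e^{\beta E_b}A_b}{\prod z_i}\le(1+\delta)^n. \tag{2.3}$$

To see this, sort the spin states by the set $S$ of nonuniform central columns. The empty set gives the main terms. For other $S$, the sum factorizes at the remaining central columns. The modification above is at most $2^{wH}$-to-one in each block, so each member of $S$ costs a factor $\gamma=2^{wH}e^{-\eta\,\mathrm{Re}\,\beta/2}$.

The normalized contribution of $S$ to $B_b$ is thus at most $\gamma^{|S|}\prod|u_i|$ in modulus, where the product runs over segments with no end in $S$. Share each factor $\gamma$ equally between the two adjacent segments and sum over $S$. This gives (2.2) for any $\delta\ge2\gamma^{1/2}+\gamma$. The same argument without signs gives (2.3).

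### Low-lying levels of a segment

Represent a configuration by its vector $s$ of bond variables $\pm1$, so that its energy is $-J\cdot s$. The energies are almost surely distinct. The componentwise product of three configurations is again a configuration, and $\chi$ is multiplicative.

Let $g_1<g_2$ be the two lowest excitation energies, and let $F_1,F_2$ be the sets of bonds they flip. We define two events:

- $\mathcal D$: the first excitation reverses $\chi$.
- $\mathcal T$: both excitations reverse $\chi$, and $F_1\cap F_2\ne\emptyset$.

Let $d$ be the dimension of the affine span of the configurations with $g\le\epsilon$. We need three facts:

(a) For each fixed $k$, $\Pr(d\ge k)\le C\epsilon^k$.

(b) On $\mathcal D$, $g_1$ has a bounded density that tends to a limit $p>0$ at zero.

(c) On $\mathcal T$, $(g_1,g_2)$ has a bounded density that tends to a limit $r>0$ at the origin of the sector $0<g_1<g_2$.

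The densities here have total masses $\Pr(\mathcal D)$ and $\Pr(\mathcal T)$.

The upper bounds follow from a variant of the isolation lemma [11]. If $d\ge k$, there are $k$ bonds on which the ground state and $k$ low excitations have affinely independent patterns. Fix all other couplings. The lowest energy with a given pattern is an affine function of the remaining $k$ couplings. The $k$ differences from the ground-state pattern therefore form an affine map with nonsingular integer matrix, and its value must lie in $[0,\epsilon]^k$. This has probability at most $C\epsilon^k$.

A segment containing $m$ bad blocks allows $O((m+1)^k)$ choices of bonds and patterns. At least $m-k$ of those blocks contain none of the chosen bonds, which supplies a factor $(1-q)^{m-k}$. Summing over $m$ proves (a).

For $k=1,2$, apply the same argument to the lowest two or three configurations, which are always affinely independent. The affine map is then exactly $g_1$ or $(g_1,g_2)$. This bounds the densities in (b) and (c), summably in $m$. These upper bounds also hold for the segment that closes the ring.

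For the limit in (c), we may now fix $m$ and the three lowest configurations. On $\mathcal T$ neither flipped set contains the other. Otherwise their difference would be a flip that preserves $\chi$ and has energy $\pm(g_2-g_1)<g_2$, which is impossible. Since the sets also overlap, the affine plane through the three configurations contains no fourth vertex of the cube.

No other configuration is therefore degenerate with them on the whole linear subspace $\Lambda=\{g_1=g_2=0\}$. Also, the density of the couplings is discontinuous only on hyperplanes $J_e=\text{const}\ne0$, none of which contains $\Lambda$. The density of $(g_1,g_2)$ is an integral over a translate of $\Lambda$, and its integrand converges almost everywhere as the translation tends to zero. The exponential bound on $\rho$ gives dominated convergence. The limit in (b) follows in the same way, since a line contains at most two vertices of a cube.

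To show positivity, we exhibit a point of $\Lambda$ near which the integrand is positive. Take $b=0$ and one bad block, with positive bonds elsewhere in the segment. In the bad block take $|J|=j$, with signs that frustrate exactly the plaquettes

$$(0,1),\ (0,2),\ \ldots,\ (0,H-1),\ (1,0).$$

Here the horizontal coordinate is measured from the block center, and the vertical one is taken modulo $H$. The possible sets of unsatisfied bonds correspond to the sets of dual edges having odd degree exactly at these plaquettes [12].

The smallest such sets have $H/2+1$ edges, and there are four of them. The plaquette $(1,0)$ is joined to $(0,1)$ or $(0,-1)$ by either of two shortest paths, and the others are paired with neighbors. Every larger set has higher energy, because $\eta<j/(2H)$. The two choices of partner differ by a wall around the cylinder, so they have opposite $\chi$.

Now strengthen slightly the bond between plaquettes $(1,0)$ and $(1,-1)$. Exactly three ground states remain. One has $\chi$ opposite to the other two and differs from both on the bond between $(0,1)$ and $(0,2)$. Thus $r>0$. Strengthening also the bond between $(1,0)$ and $(1,1)$ leaves two ground states of opposite $\chi$, so $p>0$.

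Reversing all seam bonds of any one segment preserves the distribution and the good blocks, and exchanges $b=0$ with $b=1$ in that segment. We call this the *seam symmetry*. In particular, $p$ and $r$ do not depend on $b$. The constants in (A)–(C) are

$$\kappa=\frac{\pi^2p}{4\ell},\qquad\lambda=\frac{\pi^2r}{12\ell},\qquad\sigma^2=\frac{\mathbb E X_i^2}{\ell}, \tag{2.4}$$

where $X_i$ is the contribution of one segment to $X=E_1-E_0$.

### Control near the zeros

Equation (2.2) gives an accurate product formula wherever no $f_i$ is too small. Choose $T_+$ between $L^{-1/2}$ and $L^{-1/4}\log L$, and put $\beta_+=1/T_+$ and $\epsilon=T_+\log^3L$. By the exponential tail, (a), and Markov's inequality, the following typically hold for both $b$:

- Every segment has $O(\log L)$ bonds and $g_1\ge L^{-2}$.
- At most $L\epsilon^k\log L$ segments have $d\ge k$, for $k\le5$. In particular, none has $d\ge5$.
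- The segment closing the ring has $d=0$.

Each segment then has at most 16 configurations with $g\le\epsilon$. For $\mathrm{Re}\,\beta\ge\beta_+/2$, the other configurations contribute at most $e^{-c\log^3L}$ to $f_i$ and $z_i$. We call errors of this size *negligible*. In this half-plane $|f_i|\le17$.

Apply the operator $\prod(\partial_\beta+g)$, taken over the excitations with $g\le\epsilon$, to the low-energy part of $f_i$. The result is $\pm\prod g$, of modulus at least $L^{-30}$. By Cauchy's estimates, $|f_i|$ reaches $L^{-31}$ in the unit disc about every real $\beta_0\ge\beta_+$.

Jensen's formula in $|\beta-\beta_0|<\beta_0/2$ now shows that $f_i$ has $O(\log L)$ zeros in $|\beta-\beta_0|<\beta_0/4$. Divide out these zeros and apply Harnack's inequality to the logarithm of the modulus. For $\beta_0\le L^3$ this gives

$$|f_i(\beta)|\ge e^{-C\log^2L} \tag{2.5}$$

at all points of $|\beta-\beta_0|<\beta_0/8$ that are at least $L^{-10}$ from the zeros. For $\mathrm{Re}\,\beta\ge L^3$ we simply have $f_i=\pm1+o(1)$.

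The strip $\mathrm{Re}\,\beta\ge\beta_+-2$, $|\mathrm{Im}\,\beta|\le2$ is covered up to $\mathrm{Re}\,\beta=L^3$ by $O(\log L)$ such discs. Each $f_i$ therefore has $O(\log^2L)$ zeros in the strip. Let $U_b$ be the union of the open discs of radius $L^{-10}$ about these zeros, over all segments. Its components have diameter less than $L^{-8}$.

Within unit distance of the half-line $\beta\ge\beta_+$, and outside $U_b$, Eqs. (2.2) and (2.5) give

$$B_b=(1+o(1))\,e^{-\beta E_b}\prod_i f_i. \tag{2.6}$$

## III. Phase transitions

We begin with a bound valid for cells of any shape:

$$\Pr(\text{no critical point above }T)\le4\|\rho\|_\infty\,T\max(L,H). \tag{3.1}$$

Treat the boundary condition as a thermal variable, with probabilities $P_{ab}\propto Z_{ab}$, and take two independent replicas. The mean of a bond variable is $\tanh(\beta J_e+h)$, with $h$ independent of $J_e$. Integrating over $J_e$ shows that the replicas disagree on that bond with probability at most $\|\rho\|_\infty T$.

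Replicas with different boundary conditions disagree in every row or in every column. Hence $\mathbb E(1-\sum P_{ab}^2)\le2\|\rho\|_\infty T\max(L,H)$. If $T$ is not ordered, all $P_{ab}\le1/2$, so $1-\sum P_{ab}^2\ge1/2$. This proves (3.1). Letting $T\to0$ shows that almost every sample has a transition.

We now prove (A), taking $T_+=L^{-1/4}\log L$.

### The long wall

Condition on the sample up to the seam symmetries. The $X_i$ then have independent random signs. Since $\sum X_i^2/L\to\sigma^2$ and typically $\max|X_i|=\tilde O(1)$, the Lindeberg theorem gives

$$X/L^{1/2}\to\sigma G. \tag{3.2}$$

The seam bond of a segment's left end column contributes $2J$ to $X_i$, with a sign independent of the rest. Thus $\sigma>0$.

The terms of $y=\sum_i\log(z_i^{b=0}/z_i^{b=1})$ also have independent random signs, and each is $O(\log L)$. Apply Hoeffding's inequality on a grid of spacing $1/L$ in $\beta_+\le\beta\le L^3$. Between grid points use $|dy/d\beta|\le L$, and beyond $L^3$ use $g_1\ge L^{-2}$. Typically, therefore, $y=\tilde O(L^{1/2})$ for all $T\le T_+$.

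### The cross walls

Define

$$\Phi_b(T)=-\sum_{i\in\mathcal D}\log\tanh\frac{g_{1,i}}{2T}.$$

We have $-\int_0^\infty\log\tanh(x/2)\,dx=\pi^2/4$. By (b), each segment contributes a mean $(\pi^2p/4+o(1))T$ and a variance $O(T)$. Since $\Phi_b$ increases with $T$, Chebyshev's inequality on a fine geometric grid gives

$$\frac{\Phi_b(T)}{\kappa LT}\to1 \tag{3.3}$$

in probability, uniformly for $tL^{-1/4}\le T\le T_+$, for any fixed $t>0$.

If $d\le1$, then up to negligible errors $|u_i|=\tanh(g_1/2T)$ on $\mathcal D$, and $|u_i|=1$ otherwise. There are only $\tilde O(L^{1/2})$ other segments. Outside $U_b$, each of these contributes $O(\log^2L)$ to both $\Phi_b$ and $-\sum\log|u_i|$. Equations (2.3) and (2.6) thus give, for $T\le T_+$ and $\beta\notin U_b$,

$$\log\frac{|B_b|}{A_{1-b}}=\frac{(-1)^bX}{T}-\Phi_b(T)+\tilde O(L^{1/2}). \tag{3.4}$$

We need two extensions of this formula. First, by (2.2), its right side is an upper bound for real $\beta$ inside $U_b$ as well. Second, with $T=1/\mathrm{Re}\,\beta$, it is a lower bound for $\log|B_b/A_{1-b}|$ on the boundary of any component of $U_b$ meeting the half-line $\beta\ge\beta_+$. This holds because $|\mathrm{Im}\,\beta|\le L^{-8}$ there and $|A_{1-b}(\beta)|\le A_{1-b}(\mathrm{Re}\,\beta)$.

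Put $T_0=(|X|/\kappa L)^{1/2}$, which is of order $L^{-1/4}$ in probability, and fix $0<x<1$. Call $b$ *favored* if $(-1)^bX>0$. For the other $b$, the right side of (3.4) is negative for all $T\le T_+$. For the favored $b$, Eq. (3.3) shows that it is positive for $T\le xT_0$ and negative for $T_0/x\le T\le T_+$. In these two ranges the margin is of order $L^{3/4}$ or more, which dominates the error.

### Higher temperatures

It remains to exclude critical points above $T_+$. As a function of the signs of the seam bonds, $\log(A_0/A_1)$ is odd, and reversing one sign changes it by at most $4\beta|J_e|$. Its $\beta$ derivative is at most $2\sum|J_e|$ in modulus. Typically both $\sum J_e^2$ and $\sum|J_e|$ are $O(L)$. The bounded-differences inequality on a grid of spacing $L^{-2}$ in $\beta$ therefore gives, typically,

$$|\log(A_0/A_1)|\le\beta L^{1/2}\log L+1\qquad\text{for all }T\ge T_+. \tag{3.5}$$

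We claim that in the same range

$$|B_b|/A_b\le e^{-cL\min(T,1)}. \tag{3.6}$$

First let $T$ be below a sufficiently small constant. The construction showing $p>0$ gives probability at least $cT$ that a segment has one bad block, lies in $\mathcal D$, and has $g_1\le T/2$ and $g_2\ge c$. Such a segment has $|u_i|\le1/2$. By Chebyshev's inequality at dyadic temperatures, there are typically at least $c'LT$ of them for every such $T\ge T_+$. Since $\delta=e^{-c/T}\ll T$, Eqs. (2.2) and (2.3) give (3.6).

At higher temperatures, choose a cut of $H$ horizontal bonds inside each good block. Write its Boltzmann factor as the constant $e^{-2jH\beta}$ plus a nonnegative remainder. Any term containing one of these constants is independent of $a$, because the twist can be moved to that cut, so it cancels from $B_b$. Hence $|B_b|\le(1-e^{-4jH\beta})^nA_b$, which completes (3.6).

For $T\ge T_+$, the bound (3.5) is $o(L\min(T,1))$. Thus $|B_b|<A_{1-b}$ for both $b$, and there is no critical point above $T_0/x$. There are ordered temperatures just below $xT_0$, since $U_b$ has total length $\tilde O(L^{-9})$. Letting $x\to1$ gives

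$$T_c/T_0\to1\quad\text{in probability}. \tag{3.7}$$

Together with (3.2), this proves (A).

## IV. "Chaos"

We now locate the sign changes of $B_b$. By (2.6), all its real zeros with $\beta\ge\beta_+$ lie in $U_b$. By Rouché's theorem, each component meeting this half-line contains equally many zeros of $B_b$ and of $\prod f_i$.

### Which segments change sign

Consider a segment with $d\le2$, and normalize $\chi$ to be $+1$ in its ground state. Up to negligible errors there are three possibilities.

1. At most one low excitation reverses $\chi$. Then $f_i\ge1-e^{-\beta g_1}$ for real $\beta$.
2. Two low excitations reverse $\chi$, and their flipped sets are disjoint or nested. The plane they span then contains four configurations, generated by two disjoint flips. Thus $f_i=(1\pm e^{-\beta g})(1\pm e^{-\beta g'})$ with $g,g'\ge g_1$.
3. Two low excitations reverse $\chi$, and their flipped sets overlap without nesting. They are then the only low excitations, the segment lies in $\mathcal T$, and

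$$f_i=1-e^{-\beta g_1}-e^{-\beta g_2}. \tag{4.1}$$

In the first two cases $|f_i|\ge L^{-4}$ on the real part of the strip, and $|f_i'|\le1$ throughout it. There is therefore no zero within $L^{-5}$ of the real axis.

The right side of (4.1) increases with $\beta$ and has a single real root $\beta^*=1/T^*$. This is where the entropy of the wall's two routes compensates for its energy. The derivative at the root is at least $g_1\ge L^{-2}$, and it varies by a factor $1+O(\epsilon)$ over the unit disc about $\beta^*$. By Rouché's theorem, $f_i$ has exactly one zero in that disc. This zero is real, simple, and a negligible distance from $\beta^*$. Monotonicity and $|f_i'|\le1$ exclude any other zero within $L^{-5}$ of the real axis.

Conversely, define $T^*$ by (4.1) for every segment in $\mathcal T$. If $T^*\le2T_+$, then $g_2\le\epsilon$, since otherwise $g_1$ would be smaller than $L^{-2}$. Such a segment is therefore in case 3 unless $d\ge3$.

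The condition $T^*\le T$ is $e^{-g_1/T}+e^{-g_2/T}\ge1$. Within the sector $g_1<g_2$, this region has area

$$-\frac{T^2}{2}\int_0^\infty\log(1-e^{-x})\,dx=\frac{\pi^2T^2}{12}.$$

By (c) and dominated convergence,

$$\Pr(\mathcal T,\ T^*\le T)=(\ell\lambda+o(1))\,T^2. \tag{4.2}$$

The bounded density in (c) also shows that $T^*$ has density at most $CT^*$. Typically, then, the roots $\beta^*\ge1$ of different segments are at least $L^{-4}$ apart.

Call a component of $U_b$ meeting the half-line $\beta\ge\beta_+$ *exceptional* if it contains a zero from a segment with $d\ge3$. Each such component contains at most one root from case 3, so together they contain $\tilde O(LT_+^3)$ zeros. Every other component meeting the half-line is a single disc centered on the real axis. It contains exactly one zero of $B_b$, which is real by conjugation symmetry.

Let $n_b(T)$ be the number of sign changes of $B_b$ below $T$. Taking $T_+=T$ and applying the law of large numbers to (4.2) gives

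$$\frac{n_b(T)}{LT^2}\to\lambda\quad\text{in probability},\qquad L^{-1/2}\ll T\le L^{-1/4}\log L. \tag{4.3}$$

By monotonicity, the convergence is uniform when $L^{1/4}T$ ranges over a compact subset of $(0,\infty)$.

### Two transitions for each sign change

Return to $T_+=L^{-1/4}\log L$, take the favored $b$, and consider $T\le xT_0$ with $x<1$. By (3.4), every such temperature outside $U_b$ is ordered. Moreover, $|B_b|>|A_{1-b}|$ on the boundary of each component meeting this range. Rouché's theorem shows that $B_b-A_{1-b}$ and $B_b+A_{1-b}$ each have as many zeros in the component as $B_b$ does.

In a nonexceptional disc each therefore has exactly one zero, which is real and simple. The two zeros are distinct because $A_{1-b}>0$. They are critical points bounding a disordered interval narrower than $2L^{-10}$ in $\beta$, with ferromagnetic coupling on one side and antiferromagnetic coupling on the other. This is the structure shown in Fig. 3 of Ref. [2].

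The exceptional components contain $\tilde O(L^{1/4})$ critical points in all. Hence

$$N(T)=2n_b(T)+\tilde O(L^{1/4})\qquad\text{for }T\le xT_0.$$

With (3.2), (3.7) and (4.3), this proves (B).

For (C), take $T_+=L^{-1/2}\log L$. Typically there are now no exceptional components. The right side of (3.4) is positive throughout $T\le T_+$ for the favored $b$, and negative for the other. The critical points are thus exactly the pairs just described.

For each fixed $b$, Eq. (4.2) and the independence of the segments show that the points $L^{1/2}T^*$ converge to a Poisson process with mean $\lambda t^2$ on $(0,t]$. It remains to check that selecting the favored $b$ introduces no bias. Only $\tilde O(1)$ segments have $d\ge2$ for either $b$, and they contribute $\tilde O(1)$ to $X$. Applying the seam symmetry to all the other segments preserves the distribution. By (3.2) it typically reverses the sign of $X$, while leaving both sets of roots below $T_+$ unchanged. The favored $b$ is therefore asymptotically independent of those roots, which proves (C).

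A long cell thus has two separated temperature scales. Sign changes begin at $T\sim L^{-1/2}$, while order survives up to $T\sim L^{-1/4}$, and this separation makes the number of transitions diverge. Scaling arguments predict a similar separation for square cells [5]. Proving it would require a replacement for our rigid columns, which become too rare when $H$ is comparable to $L$.
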